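\documentclass[10pt,aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Large-Environment Laws for Chaos and Periodic-Orbit Localization in a Nonlinear System--Environment Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaos and localization around unstable periodic orbits (UPOs) were recently observed numerically for a central two-level system coupled nonlinearly to $N\le10$ others. Here both phenomena are proved, at the same couplings, for all sufficiently large $N$, and their dependence on $N$ is determined. In a homogeneous sector with energy density $e$ and polarization $m>|e|/2$, the topological entropy is $(\sqrt5/2\pi+o(1))\ln N$. For $m<|e|/2$, all Lyapunov exponents tend to zero. In the chaotic collinear sectors, infinitely many UPOs are constructed and their Floquet multipliers are computed to leading order.

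For the shortest of these orbits, the tube-localization enhancement is of exact order $\sqrt N/\ln N$. It still diverges after any number $o(\sqrt N/\ln N)$ of periods, although the usual scarring condition $\lambda/\omega<1$ fails. For an inhomogeneous environment with fixed disorder, UPOs with an exponentially large enhancement are obtained.
\end{abstract}

\maketitle

\section{Introduction}

Unstable periodic orbits (UPOs) are a standard tool for describing chaotic motion \cite{Auerbach}. In quantum systems they can produce scars \cite{Heller}, which are expected when the instability exponent $\lambda$ of the orbit is smaller than its angular frequency $\omega$ \cite{Kaplan}. This picture extends to spin chains, where some UPOs and their exponents can be found analytically \cite{Pizzi}.

Mart\'inez-Gil \cite{Source} studied a related effect in the model of Ref.~\cite{Model}, in which a central two-level system (TLS) interacts with $N$ environmental TLSs. For $N=2,4,6,8,10$, positive finite-time Lyapunov exponents were measured and UPOs were located numerically. Trajectories started near a UPO showed a statistically significant memory of it over twenty periods. That study does not prove chaos or the existence of the orbits, and it gives no law for the size or duration of the memory. No such results for this model are known to the present author.

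These questions are answered here for large $N$. The central TLS then precesses rapidly, except at the instants when its longitudinal field changes sign. At each such crossing, its population difference receives a kick of order $N^{-1/2}$. Between crossings, the kick changes the accumulated phase by an amount of order $N^{1/2}$. The phase is therefore strongly chaotic, while the population retains a long memory.

The ingredients of this mechanism are known. The kick is a fast Landau--Zener passage \cite{LZS} and an instance of scattering on a resonance \cite{NV,Dolgopyat,GNO}. Repeated scatterings are commonly modeled by a standard map with a large parameter \cite{BDZ}. The orbits are constructed by the anti-integrable method \cite{AA,BT}, which gives logarithmic lower bounds on the entropy of standard-type maps \cite{Knill}. The main technical step here is a derivative estimate for the exact flow that is uniform over a whole sector. It leads to matching upper and lower bounds on the entropy.

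Section~\ref{sec:model} fixes the model and notation. Section~\ref{sec:chaos} treats the entropy, the UPOs and their instability. Section~\ref{sec:loc} proves the localization laws. Sections~\ref{sec:energy} and \ref{sec:robust} address energy dependence and inhomogeneity, and Sec.~\ref{sec:concl} states the limits of the results. Two lemmas are proved in the appendices.

\section{Model and invariant sectors}\label{sec:model}

The central Bloch vector is $\bm r=(x,y,z)=(\rho\cos\Phi,\rho\sin\Phi,z)$, with $\rho=\sqrt{1-z^2}$. The environmental unit vectors are $\bm r_i$, and $\bm S=\sum_{i=1}^N\bm r_i$. With the couplings of Ref.~\cite{Source},
\begin{equation}
H=-2x+2\epsilon z+\sum_{i=1}^N(-2x_i+2\epsilon_iz_i)+zS_z .
\end{equation}
Each population difference is the momentum conjugate to its phase, so Hamilton's equations are
\begin{equation}\label{eom}
\dot{\bm r}=(-2,0,B)\times\bm r,\qquad
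\dot{\bm r}_i=(-2,0,z+2\epsilon_i)\times\bm r_i,\qquad B=S_z+2\epsilon .
\end{equation}
The energy is $E=(N+1)e$. The density $e$ and the central bias $\epsilon$ are fixed.

Until Sec.~\ref{sec:robust}, $\epsilon_i=0$. All $\bm r_i$ then undergo the same rotation, so the Gram quantities $\bm r_i\cdot\bm r_j$ are conserved \cite{Source}. A \emph{sector} is a level set of these quantities and of $H$. Put
\begin{equation}
s=|\bm S|,\qquad \bm n=\bm S/s=(X,Y,Z),\qquad \nu=E/s .
\end{equation}
The pair $(\bm r,\bm n)$ obeys a closed \emph{reduced flow}, a coupled-top system \cite{FP} with unequal lengths. Energy conservation reads
\begin{equation}\label{energy}
-2X+zB/s-2x/s=\nu .
\end{equation}
A sector is \emph{collinear} if $\bm r_i=\pm\bm n$ for every $i$. Such sectors exist for each positive $s=N,N-2,\dots$, and in them the reduced flow is the complete flow.

One sector is chosen for each $N$, with $s/N\to m\in(0,1]$. The \emph{crossing regime} is
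\begin{equation}\label{regime}
|e|<2m .
\end{equation}
Unless stated otherwise, $N$ is sufficiently large. Constants $c,C>0$ and all error terms are uniform in $N$ and in the trajectory, but may depend on $e,\epsilon,m$ and on the number $z_*$ introduced below. The notation $f\asymp g$ means $cg\le f\le Cg$.

\section{Chaos and unstable periodic orbits}\label{sec:chaos}

\subsection{Entropy at fixed energy density}

\begin{theorem}\label{th:entropy}
In the crossing regime, the topological entropy of the flow on the sector is
\begin{equation}
h_{\rm top}=\Big(\frac{\sqrt5}{2\pi}+o(1)\Big)\ln N .
\end{equation}
\end{theorem}

The proof uses the section $B=0$. Define
\begin{equation}
v=\sqrt{4-\nu^2},\qquad \kappa=\sqrt{\frac{2\pi}{sv}},\qquad \ell=\frac{\ln s}{s},\qquad \Omega(J)=\sqrt{4+J^2}.
\end{equation}
On the section, Eq.~\eqref{energy} determines $\bm n$ from $\bm r$ and the sign $\sigma$ of $\dot B=-2sY$:
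\begin{equation}\label{focal}
\bm n=\bm n_\sigma+O(1/s),\qquad \bm n_\sigma=(-\nu/2,-\sigma v/2,0).
\end{equation}
The section thus consists of two copies $\Sigma_\pm$ of the central Bloch sphere. Since $S_z$ is constant there, the symplectic form restricts to $dz\wedge d\Phi$, and the maps between the two spheres preserve this form.

Suppose first that $z$ is frozen at a value $J$. Starting from $\bm n_\sigma$, the vector $\bm n$ rotates on the circle $\mathcal C(J)=\{-2X+JZ=\nu\}$ with period $T(J)=2\pi/\Omega(J)$. Then $\ddot Z=-\Omega^2Z+\nu J$, so
\begin{equation}
Z_\sigma(t;J)=\frac{\nu J}{\Omega^2}(1-\cos\Omega t)+\frac{\sigma v}{\Omega}\sin\Omega t .
\end{equation}
The first positive zero of $Z_\sigma$, and its integral up to that zero, are
\begin{equation}\label{Theta}
\tau_\sigma(J)=\frac1\Omega\Big(\pi+2\sigma\arctan\frac{\nu J}{v\Omega}\Big),\qquad
\Theta_\sigma(J)=\frac{\nu J\tau_\sigma(J)+2\sigma v}{\Omega^2}.
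\end{equation}
In particular, $\tau_++\tau_-=T(J)$. The analytic functions $\Theta_\pm$ are not constant: $\Theta_\sigma'(0)=\pi\nu/8$, and $\Theta_\sigma=4\sigma/\Omega^2$ when $\nu=0$. A number $z_*$ with $0<|z_*|<1$ is called \emph{regular} if $\Theta'_+(z_*)\Theta'_-(z_*)\ne0$ for $\nu=e/m$. Only finitely many values fail to be regular.

An \emph{arc} is a piece $0\le t\le t_1$ of a true trajectory between consecutive crossings, from $\bm r\in\Sigma_\sigma$ to $\bm r'\in\Sigma_{-\sigma}$. Put $d(t)=\min(t,t_1-t)$ and $\bm k_\sigma=(\sigma,1,0)/\sqrt2$, so that $\bm k_\sigma\cdot\bm r=\rho\sin(\Phi+\sigma\pi/4)$. The next two lemmas assume Eq.~\eqref{regime}.

\begin{lemma}\label{lem:arc}
(i) Every trajectory satisfies $|z(t)-z(0)|\le C(1+|t|)N^{-1/2}$. For bounded times, $\bm n(t)$ is within $O(N^{-1/2})$ of the motion with $z$ frozen at $z(0)$.

(ii) Every trajectory crosses $\Sigma_+$ and $\Sigma_-$ alternately and transversally. On each arc, $t_1\asymp1$ and $|B(t)|\asymp s\,d(t)$.

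(iii) Each arc has vectors
\begin{equation}\label{ustar}
\bm u_*=\bm e_z-\kappa\bm k_\sigma+o(\kappa),\qquad
\bm u_*'=\bm e_z+\kappa\bm k_{-\sigma}+o(\kappa)
\end{equation}
such that $J:=\bm u_*\cdot\bm r=\bm u_*'\cdot\bm r'$ and $t_1=\tau_\sigma(J)+O(\ell)$. If $z$ is bounded away from $\pm1$, the continuously lifted phase satisfies
\begin{equation}\label{phase}
\Phi'-\Phi=s\,\Theta_\sigma(J)+O(\ln s).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:lin}
Let the derivative of the map $\bm r\mapsto\bm r'$ send a tangent vector $\bm\delta$ to $\bm\delta'$, and set $\|\bm\delta\|=|\bm u_*\cdot\bm\delta|+\ell|\bm\delta|$. On the whole sphere,
\begin{equation}\label{lin1}
|\bm\delta'|\le Cs\|\bm\delta\|,\qquad |\bm u_*'\cdot\bm\delta'|\le C\|\bm\delta\|\ln s .
\end{equation}
If $z$ is bounded away from $\pm1$, then also
\begin{equation}\label{lin2}
\delta\Phi'=s\,[\Theta_\sigma'(J)+o(1)]\,\bm u_*\cdot\bm\delta+O(|\bm\delta|\ln s).
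\end{equation}
\end{lemma}

Three standard facts are used together with the variational principle. The entropy of an ergodic measure of a smooth map is at most the sum of its positive Lyapunov exponents \cite{Ruelle}. The entropy of its suspension is obtained by dividing by the mean return time \cite{Abramov}. A factor map between compact systems preserves topological entropy if every fiber has zero entropy \cite{Bowen}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:entropy}]
Two states with the same $(\bm r,\bm S)$ remain at constant distance. The sector and the reduced flow therefore have the same entropy.

By Eq.~\eqref{ustar}, the vector $\bm u_*$ of the next arc differs from $\bm u_*'$ by $O(\kappa)$. In the norm of the next arc, Eq.~\eqref{lin1} gives
\begin{equation}
\|\bm\delta'\|\le C(\ln s+\kappa s+\ell s)\|\bm\delta\|\le C\sqrt s\,\|\bm\delta\| .
\end{equation}
The return map $P$ of $\Sigma_+$ consists of two arcs, so $|DP^j|\le Cs\,(Cs)^j$. As $P$ preserves area, it has at most one positive exponent. Hence $h_{\rm top}(P)\le\ln s+C$. The values of $J$ on consecutive arcs differ by $O(\kappa)$, so the return time is $T(z)+O(\kappa)\ge2\pi/\sqrt5-O(\kappa)$. Thus $h_{\rm top}\le(\sqrt5/2\pi)\ln N+C$.
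\end{proof}

\subsection{Construction of the periodic orbits}

\begin{theorem}\label{th:shift}
Assume Eq.~\eqref{regime} and let $z_*$ be regular. Then $P$ has a compact invariant set on which it is conjugate to a full shift on $\asymp N$ symbols. On the corresponding trajectories, $z(t)=z_*+O(N^{-1/2})$ for all $t$, and each return takes a time $T(z_*)+O(N^{-1/2})$.
\end{theorem}

\begin{proof}
For $z$ in a small fixed interval around $z_*$, Eq.~\eqref{lin2} gives $\partial\Phi'/\partial z=s[\Theta'_\sigma(z)+o(1)]$. The initial and final populations of an arc are therefore smooth functions $z=z^-_\sigma(\Phi,\Phi')$ and $z'=z^+_\sigma(\Phi,\Phi')$ on the strip $|(\Phi'-\Phi)/s-\Theta_\sigma(z_*)|\le c$.

Consider a variation with $|\delta\Phi|+|\delta\Phi'|\le1$. Since $|\bm\delta|\le C(|\bm u_*\cdot\bm\delta|+|\delta\Phi|)$, Eq.~\eqref{lin2} gives $\|\bm\delta\|=O(\ell)$. By Eq.~\eqref{lin1}, both $\bm u_*\cdot\bm\delta$ and $\bm u_*'\cdot\bm\delta'$ are $o(\kappa)$. Equation~\eqref{ustar} then yields
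\begin{equation}\label{dz}
\delta z^-_\sigma=\kappa\rho\cos(\Phi+\sigma\pi/4)\,\delta\Phi+o(\kappa),\qquad
\delta z^+_\sigma=-\kappa\rho'\cos(\Phi'-\sigma\pi/4)\,\delta\Phi'+o(\kappa).
\end{equation}

Put $\sigma_k=(-1)^k$ and $\rho_*=\sqrt{1-z_*^2}$. Arcs with endpoint phases $(\Phi_k)_{k\in\mathbb Z}$ join into a trajectory exactly when
\begin{equation}
G_k:=z^-_{\sigma_k}(\Phi_k,\Phi_{k+1})-z^+_{\sigma_{k-1}}(\Phi_{k-1},\Phi_k)=0\quad\text{for all }k .
\end{equation}
A \emph{code} is a sequence $\bar\Phi_k\in-\sigma_k\pi/4+2\pi\mathbb Z$, taken modulo a common shift by $2\pi$, such that
\begin{equation}
\bar\Phi_{k+1}-\bar\Phi_k=s\,\Theta_{\sigma_k}(\zeta_k)\quad\text{with}\quad|\zeta_k-z_*|\le\kappa\rho_*/4 .
\end{equation}
Each increment can be chosen independently in $\asymp s\kappa\asymp\sqrt N$ ways.

Write $\Phi_k=\bar\Phi_k+\psi_k$ with $|\psi_k|\le\pi/6$. By Eq.~\eqref{phase}, the $k$th arc has $J=\zeta_k+O(\ell)$. Equations~\eqref{ustar} and \eqref{dz} now give
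\begin{equation}\label{G}
\frac{G_k}{2\kappa\rho_*}=\sin\psi_k+\frac{\zeta_k-\zeta_{k-1}}{2\kappa\rho_*}+R_k(\psi_{k-1},\psi_k,\psi_{k+1}),
\end{equation}
where $R_k=o(1)$ in $C^1$, uniformly in $k$ and in the code. The middle term has modulus at most $1/4$. Hence
\begin{equation}
\psi_k\mapsto-\arcsin\Big[\frac{\zeta_k-\zeta_{k-1}}{2\kappa\rho_*}+R_k\Big]
\end{equation}
is a contraction of $[-\pi/6,\pi/6]^{\mathbb Z}$ in the supremum norm.

Each code thus determines one trajectory. By uniqueness and compactness, this trajectory depends continuously on the code, and shifting the code by two steps corresponds to $P$. Different codes give different points of $\Sigma_+$ because $|\psi_k|\le\pi/6$. Pairs of consecutive increments are the $\asymp N$ symbols. The remaining statements follow from Lemma~\ref{lem:arc}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:entropy}]
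The suspension of the uniform Bernoulli measure has entropy $\Omega(z_*)\ln N/2\pi+O(1)$. Regular values of $z_*$ can be taken arbitrarily close to $1$, and $\Omega(1)=\sqrt5$.
\end{proof}

In a collinear sector, every periodic code gives an orbit along which all $N+1$ Bloch vectors return exactly, as required in Ref.~\cite{Source}. In other sectors, the orbit closes up to a rotation of the environment about $\bm S$.

\subsection{Floquet instability}

Following Ref.~\cite{Source}, let $\rho_{\rm sec}$ be the largest modulus of a fixed-sector Floquet multiplier, and let $\chi_{\rm UPO}=\lambda/\omega=\ln\rho_{\rm sec}/2\pi$.

\begin{theorem}\label{th:floquet}
The set of Theorem~\ref{th:shift} is uniformly hyperbolic. In a collinear sector, an orbit of period $j$ under $P$ has
\begin{equation}\label{mult}
\rho_{\rm sec}=\Big[(1+o(1))\frac{8\pi s}{v}(1-z_*^2)\,|\Theta_+'(z_*)\Theta_-'(z_*)|\Big]^j\prod_{k=1}^{2j}\cos\psi_k ,
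\end{equation}
where $\sin\psi_k=(\zeta_{k-1}-\zeta_k)/(2\kappa\rho_*)+o(1)$. In particular, $\chi_{\rm UPO}=j\,[\ln N+O(1)]/2\pi$.
\end{theorem}

\begin{proof}
Let $a_k=\partial z^-_{\sigma_k}/\partial\Phi'=(1+o(1))/[s\Theta'_{\sigma_k}(z_*)]$. Area preservation gives $\partial z^+_{\sigma_k}/\partial\Phi=-a_k$. The linearization of $G_k=0$ is therefore
\begin{equation}
a_k\,\delta\Phi_{k+1}+2\kappa\rho_*[\cos\psi_k+o(1)]\,\delta\Phi_k+a_{k-1}\,\delta\Phi_{k-1}=0 .
\end{equation}
Since $a_k=o(\kappa)$, the cone $|\delta\Phi_k|\ge|\delta\Phi_{k-1}|$ is strictly forward invariant, and inside it
\begin{equation}
\Big|\frac{\delta\Phi_{k+1}}{\delta\Phi_k}\Big|=(1+o(1))\,2\kappa s\rho_*|\Theta'_{\sigma_k}(z_*)|\cos\psi_k\asymp\sqrt N .
\end{equation}
The complementary cone is likewise invariant and expanded backward in time. This proves hyperbolicity. Multiplying $2j$ ratios gives Eq.~\eqref{mult}.
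\end{proof}

There is also an elementary UPO that does not require large $N$, similar to the interaction-suppressing orbits of Ref.~\cite{Pizzi}. Let $\epsilon=0$ and $s=1+E/2\in(0,N)$. At the reference density $e=0.83711739$, this holds for every $N\ge3$. Choose $\bm r=\bm e_x$ and any environment with $\bm S=-s\bm e_x$. Then $\bm r$ and $\bm S$ are constant, while the $\bm r_i$ rotate about $\bm e_x$ with period $\pi$. The linearized equations are $\delta\ddot z=-4\delta z-2\delta S_z$ and $\delta\ddot S_z=-4\delta S_z+2s\,\delta z$. Their exponents solve $(\lambda^2+4)^2=-4s$, so
\begin{equation}\label{explicit}
\chi_{\rm UPO}=\tfrac12\big(\sqrt{4+s}-2\big)^{1/2}>0 .
\end{equation}

\section{Scaling of UPO-associated localization}\label{sec:loc}

The sector is now collinear and in the crossing regime. Let $\gamma$ be any of the $\asymp N$ orbits of Theorem~\ref{th:floquet} with $j=1$, and let $T$ be its period. The product-state overlap of Ref.~\cite{Source} is the product of $(1+\bm r_k\cdot\bm r_k')/2$ over all $N+1$ TLSs. In this sector, the overlap and the tube occupation are
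\begin{equation}\label{q}
q(\bm R,\bm R')=\frac{1+\bm r\cdot\bm r'}2\Big(1-\frac{|\bm n-\bm n'|^2}4\Big)^N,\qquad
Q_\gamma(\bm R)=\frac1T\int_0^Tq(\bm R,\bm R_\gamma(\theta))\,d\theta .
\end{equation}
The integral replaces the 360-point average used numerically.

The \emph{near-UPO ensemble} is any distribution of states in the sector obtained from points of $\gamma$ by moving each Bloch vector by at most $N^{-1/2}$. The \emph{reference ensemble} is the normalized Liouville measure $\mu$ of the sector, conditioned on the acceptance rule $\max_\theta q(\bm R,\bm R_\gamma(\theta))\le0.2$. The diagnostics are those of Ref.~\cite{Source}.

\begin{enumerate}
\item \textbf{Tube localization.} For integers $0\le a<b$, $\mathcal P^{[a,b]}_{\rm tube}$ is the ratio of the near and reference means of $Q_\gamma$, each averaged over $aT\le t\le bT$.
\item \textbf{Return fidelity.} Let $t_k^*$ maximize $F(t)=q(\bm R(t),\bm R(0))$ on $|t-kT|\le0.12T$. Then $\mathcal P_F$ is the ratio of the near and reference means of $A=\frac15\sum_{k=1}^5F(t_k^*)$.
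\item \textbf{Return timing.} The timing error is $D=\frac15\sum_{k=1}^5|t_k^*-kT|/T$.
\end{enumerate}

\begin{theorem}\label{th:loc}
For every fixed window, including $[2,20]$ and $[16,20]$,
\begin{equation}\label{tube1}
\mathcal P^{[a,b]}_{\rm tube}\asymp\frac{\sqrt N}{\ln N},
\end{equation}
with constants depending on $b$. Uniformly in $0\le a<b\le c\sqrt N$,
\begin{equation}\label{tube2}
\mathcal P^{[a,b]}_{\rm tube}\ge\frac{c\sqrt N}{b\ln N}.
\end{equation}
Moreover, $\mathcal P_F\asymp1$, $\langle D\rangle_{\rm near}=O(N^{-1/2})$ and $\langle D\rangle_{\rm ref}\ge c$. If the initial perturbation is small enough, depending on $N$, then $\mathcal P_F\ge1+c$.
\end{theorem}

\begin{proof}
\emph{Pointwise bounds.} Put $\Delta=|z-z_*||Z|$. Equation~\eqref{energy} gives
\begin{equation}
-2X+z_*Z-\nu=(z_*-z)Z+O(1/s).
\end{equation}
The circle $\mathcal C(z_*)$ has radius bounded below. The distance from $\bm n$ to it is therefore comparable to $\Delta$, up to $O(1/s)$. By Lemma~\ref{lem:arc}(i), $\bm n_\gamma(\theta)$ is within $O(N^{-1/2})$ of one uniform turn around this circle. Equation~\eqref{q} and a Gaussian integration in $\theta$ give
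\begin{equation}\label{Qup}
\max_\theta q\le C\exp(-cN\Delta^2),\qquad Q_\gamma\le CN^{-1/2}\exp(-cN\Delta^2).
\end{equation}
Since $\rho\rho'\le1-zz'$, the central factor in Eq.~\eqref{q} is at least $zz'$, whatever the phases. Hence
\begin{equation}\label{Qlow}
Q_\gamma\ge cN^{-1/2}\quad\text{if}\quad|z-z_*|\le|z_*|/2\ \text{ and }\ \Delta\le CN^{-1/2}.
\end{equation}

Choose $c_1\le|z_*|/2$ so small that arcs with $|z-z_*|\le c_1$ are shorter than $T$. Suppose that $|z-z_*|\le\alpha$ on a time interval of length $T$, where $N^{-1/2}\le\alpha\le c_1$. The interval contains a crossing time $t_c$, and $|Z|\le2|t-t_c|+2|\epsilon|/s$. Thus Eq.~\eqref{Qlow} applies for a time at least $cN^{-1/2}/\alpha$, and over this interval
\begin{equation}\label{dwell}
\frac1T\int Q_\gamma\,dt\ge\frac c{N\alpha}.
\end{equation}

\emph{Reference ensemble.} Label a state by its last crossing $(\sigma,\hat z,\hat\Phi)$ and the time $t$ elapsed since then. In these coordinates, $d\mu\asymp d\hat z\,d\hat\Phi\,dt$. By Lemma~\ref{lem:arc}, $\Delta$ is comparable to $|\hat z-z_*|\,d(t)$, up to $O(N^{-1/2})$. Furthermore,
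\begin{equation}
\int_0^1\!\!\int_0^1\exp(-cN\alpha^2t^2)\,dt\,d\alpha\asymp\frac{\ln N}{\sqrt N}.
\end{equation}
Equation~\eqref{Qup} therefore shows that the rejected states have measure $O(\ln N/\sqrt N)$, and that $\int Q_\gamma\,d\mu\le C\ln N/N$. The reference measure is at most $2\mu$, and $\mu$ is invariant. So $\langle Q_\gamma\rangle_{\rm ref}\le C\ln N/N$ at every time.

For the reverse bound, take the states in the middle third of an arc with $N^{-1/4}\le|\hat z-z_*|\le c_1/2$. They are accepted, by Eq.~\eqref{Qup}. On a fixed window, they satisfy Eq.~\eqref{dwell} with $\alpha=2|\hat z-z_*|$. Integration over $\hat z$ gives a reference mean of at least $c\ln N/N$.

\emph{Near-UPO ensemble.} By Lemma~\ref{lem:arc}(i), Eq.~\eqref{dwell} applies up to time $bT$ with $\alpha=CbN^{-1/2}$, provided $b\le c\sqrt N$. The near mean thus lies between $c/(b\sqrt N)$ and $C/\sqrt N$. This proves Eqs.~\eqref{tube1} and \eqref{tube2}.

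\emph{Returns.} For any initial state, put $T_0=T(z(0))$. For $0\le t\le6T$, Lemma~\ref{lem:arc}(i) gives
\begin{equation}\label{F}
F(t)\le C\exp[-cN\,\mathrm{dist}(t,T_0\mathbb Z)^2].
\end{equation}
If $|z(0)|\ge|z_*|/2$, it also gives $F(kT_0)\ge c$ for $k\le5$. In that case, whenever the $k$th window contains $kT_0$,
\begin{equation}
F(t_k^*)\ge c,\qquad t_k^*=kT_0+O(N^{-1/2}).
\end{equation}
Near states have $T_0=T+O(N^{-1/2})$, so $A\ge c$ and $D=O(N^{-1/2})$. Since $T'(z_*)\ne0$, a fraction at least $c$ of the reference states has $|z(0)|\ge|z_*|/2$ and $c\le|T_0/T-1|\le0.02$. These states have $A\ge c$ and $D\ge c$. As $A\le1$, it follows that $\mathcal P_F\asymp1$.

Finally, $T(z)/T(z_*)$ ranges over an interval that contains $1$ and has length at least $1-2/\sqrt5>0.1$. A fraction at least $c$ of the reference states therefore has $0.03<|T_0/T-1|<0.05$. For them, $F(t_5^*)=o(1)$ by Eq.~\eqref{F}, so $\langle A\rangle_{\rm ref}\le1-c$. At fixed $N$, $\langle A\rangle_{\rm near}\to1$ as the perturbation vanishes.
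\end{proof}

The tube enhancement thus diverges for every window with $b=o(\sqrt N/\ln N)$, even though $\chi_{\rm UPO}\to\infty$. The proof does not require the central phase to follow the UPO. The memory is carried by the slowly varying population $z$, which explains why the condition $\chi_{\rm UPO}<1$ is not needed.

\section{Energy dependence and typical states}\label{sec:energy}

All five energy densities of Ref.~\cite{Source} lie below $2$, so the preceding results apply to each of them for $m>e/2$. Beyond this threshold, the behavior is different.

\begin{theorem}\label{th:energy}
(i) If $s\ge cN$ and $|E|/s\ge2+c$, every Lyapunov exponent of the complete homogeneous system is at most $CN^{-1/3}$.

(ii) Let $0<|e|<2$. Under the microcanonical measure on the whole energy shell, $s/N\to|e|/\sqrt5$ in probability. Hence (i) applies with probability tending to one.
\end{theorem}

\begin{proof}
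(i) By Eq.~\eqref{energy}, $\beta=B/s$ satisfies $|\beta|\ge c/2$ at all times. Treat $s$ as a constant scale factor, so that variations of $\bm n$ in $\mathbb R^3$ are unrestricted. Define
\begin{equation}
\tilde z=z-\frac{2x}{s\beta}+\frac{4yY}{s^2\beta^3},\qquad
\tilde{\bm n}=\bm n-\frac{2y}{s^2\beta^2}\,\bm e_z\times\bm n .
\end{equation}
Using $\dot x=-s\beta y$, $\dot y=s\beta x+2z$, $\dot z=-2y$ and $\dot\beta=-2Y$, one finds
\begin{equation}
\dot{\tilde z}=O(s^{-2}),\qquad \dot{\tilde{\bm n}}=(-2,0,\tilde z)\times\tilde{\bm n}+O(s^{-2}),
\end{equation}
where the errors are estimated in $C^1$ as functions of $(\bm r,\bm n)$. For a variation, put $w_1=|\delta\bm r|/s$, $w_2=|\delta\tilde{\bm n}|$ and $w_3=|\delta\tilde z|$. Rotation terms do not change lengths, so
\begin{equation}
\dot w_1\le|\delta\bm n|\le2w_2+\frac{Cw_1}s,\qquad
\dot w_2\le2w_3+\frac{C(w_1+w_2)}s,\qquad
\dot w_3\le\frac{C(w_1+w_2)}s .
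\end{equation}
Thus $s^{-2/3}w_1+s^{-1/3}w_2+w_3$ grows at an exponential rate at most $Cs^{-1/3}$. The inequality $d|\delta\bm r_i|/dt\le|\delta z|$ extends this bound to each TLS.

(ii) Given $\bm r$, let $c_i$ be the component of $\bm r_i$ along $(-2,0,z)/\Omega(z)$. Under the product area measure, the $c_i$ are independent and uniform on $[-1,1]$, and the azimuths about this axis are independent and uniform. The energy constraint is
\begin{equation}
\sum_ic_i=\frac{E+2x-2\epsilon z}{\Omega(z)} .
\end{equation}
The microcanonical density of $\bm r$ is proportional to $f_N/\Omega(z)$, where $f_N$ is the density of $\sum_ic_i$ evaluated at this value.

The function $f_N$ is even and nonincreasing on $[0,N]$. Cram\'er's tail estimate \cite{DZ} therefore gives $N^{-1}\ln f_N(Nu)\to-I(u)$ locally uniformly on $(-1,1)$, with $I$ strictly increasing in $|u|$. It follows that $|z|\to1$ in probability. The axial component of $\bm S/N$ then has modulus tending to $|e|/\sqrt5$. The constraint does not involve the azimuths, so the transverse part of $\bm S$ has second moment at most $N$. Hence $s/N\to|e|/\sqrt5$ and $|E|/s\to\sqrt5>2$.
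\end{proof}

The median finite-time exponent in Ref.~\cite{Source} grows from $N=4$ to $N=10$. For infinite-time exponents under microcanonical sampling, this growth cannot continue, since the median tends to zero. Strong chaos persists in the more polarized sectors, which become atypical.

\section{Central bias and inhomogeneous environments}\label{sec:robust}

Theorems~\ref{th:entropy}--\ref{th:energy} hold for every fixed $\epsilon$, so they include the centrally biased model. Now let the $\epsilon_i$ be arbitrary with $|\epsilon_i|\le\bar\epsilon<1/2$. This covers the choice $\epsilon_i=0.1\xi_i$ of Ref.~\cite{Source} whenever $\sup|\xi_i|<5$. As there, instability is measured in the full phase space and the ensembles are matched only in energy. The measure $\mu$ is accordingly microcanonical.

\begin{theorem}\label{th:inhom}
Let $0<|e|<2$.

(i) There are UPOs with energy $E+O(1)$, period $\asymp N^{-1/4}$ and $\chi_{\rm UPO}=1+o(1)$.

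(ii) Every periodic orbit with energy $E+O(1)$ and period $T\le N$ has $\mathcal P^{[a,b]}_{\rm tube}\ge\exp(cN)$, provided the initial perturbation is small enough, depending on the orbit and on $b$.
\end{theorem}

\begin{proof}
Put $\Omega_i(z)=\Omega(z+2\epsilon_i)$ and $\bm a_i=(-2,0,z+2\epsilon_i)/\Omega_i$.

(i) Let $\bar z$ minimize $\sum_i\Omega_i$, so that $|\bar z|\le2\bar\epsilon<1$. The number $\bar\eta=E/\sum_i\Omega_i(\bar z)$ satisfies $c\le|\bar\eta|<1$. Order the TLSs by bias, and choose signs $\eta_i$ successively so that all partial sums of $\eta_i-\bar\eta$ lie in $[-2,2]$. Summation by parts gives $\sum_i\eta_if(\epsilon_i)=\bar\eta\sum_if(\epsilon_i)+O(1)$ for bounded Lipschitz $f$. Hence $W=\sum_i\eta_i\Omega_i$ obeys
\begin{equation}
W(\bar z)=E+O(1),\qquad W'(\bar z)=O(1),\qquad|W''|\asymp N .
\end{equation}
Let $\eta_0$ be the sign of $\bar\eta$. The equation $W'(z)+2\epsilon=2\eta_0z/\sqrt{1-z^2}$ has a solution $z=\bar z+O(1/N)$. With $B=W'(z)+2\epsilon$ and $\Omega_0=\sqrt{4+B^2}=O(1)$, the state $\bm r=\eta_0(-2,0,B)/\Omega_0$, $\bm r_i=\eta_i\bm a_i$ is an equilibrium of energy $E+O(1)$. Its linearization is
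\begin{equation}
\delta\ddot z+\Omega_0^2\,\delta z=\frac{4\eta_0}{\Omega_0}\sum_i\delta z_i,\qquad
\delta\ddot z_i+\Omega_i^2\,\delta z_i=\frac{4\eta_i}{\Omega_i}\,\delta z .
\end{equation}
The squared frequencies $w$ are the roots of the polynomial $\Gamma(w)\prod_i(\Omega_i^2-w)$, where
\begin{equation}
\Gamma(w)=\Omega_0^2-w-\frac{16\eta_0}{\Omega_0}\sum_i\frac{\eta_i}{\Omega_i(\Omega_i^2-w)} .
\end{equation}
Zero is not a root, because $\Gamma(0)=\Omega_0^2-4\eta_0W''/\Omega_0\ne0$.

Set $A_0=(16\eta_0/\Omega_0)\sum_i\eta_i/\Omega_i\asymp N$. For $|w|\ge\sqrt{A_0}/2$, one has $\Gamma=-w+A_0/w+O(1)$, and $\Gamma'<0$ if $w$ is real. There are thus simple roots $w_\pm=\pm\sqrt{A_0}+O(1)$. No real root exceeds $w_+$, and all roots have modulus at most $\sqrt{A_0}+O(1)$.

The eigenvalues $\pm i\sqrt{w_+}$ are therefore simple, and no other eigenvalue is an integer multiple of them. Under these hypotheses, the Lyapunov center theorem \cite{MHO} gives periodic orbits shrinking to the equilibrium. Their periods tend to $2\pi/\sqrt{w_+}$, and their multipliers tend to those of the linear flow over that time. The largest modulus is $\exp[2\pi(1+o(1))]$, because of the root $w_-$.

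(ii) Given $\bm r$, the azimuths about the axes $\bm a_i$ are independent and uniform. The components $c_i=\bm a_i\cdot\bm r_i$ are uniform on a slice $\sum_i\Omega_ic_i=E+O(1)$ of $[-1,1]^N$. This slice contains a point $(\bar c,\dots,\bar c)$ with $|\bar c|\le1-\alpha$, where $\alpha=(2-|e|)/4$. Every central hyperplane section of a unit cube has volume at least one \cite{Hensley}, so the slice has volume at least $(2\alpha)^{N-1}$.

Consider the part of the slice where $\sum_i(1-|c_i|)\le\alpha N/6$. Projection onto $N-1$ coordinates bounds its volume by
\begin{equation}
C\sqrt N\,\frac{(\alpha N/3)^{N-1}}{(N-1)!}\le C\sqrt N\,\alpha^{N-1},
\end{equation}
so its probability is at most $C\sqrt N\,2^{-N}$. Outside this part, the azimuthal average of the overlap with any fixed state is at most $\prod_i(1+|c_i|)/2\le\exp(-\alpha N/12)$. Therefore $\int Q_\gamma\,d\mu\le\exp(-cN)$.

Equation~\eqref{eom} gives $|\partial_\theta q|\le CN$. Since $T\le N$, every state with $\max_\theta q>0.2$ has $Q_\gamma\ge cN^{-2}$. By Markov's inequality, the rejected states have exponentially small measure. The reference mean is thus at most $2\exp(-cN)$ at every time. By continuity, sufficiently near states keep $\max_\theta q>0.2$ up to time $bT$, so their mean is at least $cN^{-2}$.
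\end{proof}

\section{Conclusions}\label{sec:concl}

The chaos and UPO-associated localization observed in Ref.~\cite{Source} have been proved for large environments. The entropy of the crossing sectors grows as $(\sqrt5/2\pi)\ln N$, with a constant independent of energy, polarization and central bias. The tube enhancement is of order $\sqrt N/\ln N$ in collinear sectors. It is exponentially large, for small perturbations, when the reference states are matched only in energy. Typical homogeneous states at $0<|e|<2$ have Lyapunov exponents that vanish as $N\to\infty$.

The results have several limits. The threshold in $N$ is not computed, so only Eq.~\eqref{explicit} is known to apply to the sizes simulated in Ref.~\cite{Source}. The entropy is topological, and chaos on a set of positive Liouville measure is not claimed. The borderline $|e|=2m$ is not treated. For fixed disorder, the UPOs have small amplitude, their energy density is $e+O(1/N)$, and positive entropy remains unproved.

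\appendix

\section{Motion along one arc}

This appendix proves Lemma~\ref{lem:arc}.

\emph{Parts (i) and (ii).} By Eqs.~\eqref{energy} and \eqref{regime}, there is $c_0>0$ such that $|B|\le c_0s$ implies $|Y|\ge c$, and hence $|\dot B|\asymp s$. At all times, $|\dot B|+|\ddot B|\le Cs$. Each passage through $|B|\le c_0s$ is therefore monotone and lasts a time $\asymp1$.

A unit time interval meets boundedly many passages. The part of it where $|B|\le\sqrt s$ has length $O(s^{-1/2})$, and $|\dot z|\le2$. On the remaining part,
\begin{equation}\label{adiab}
\frac d{dt}\Big(z-\frac{2x}B\Big)=\frac{2x\dot B}{B^2},\qquad\int\frac{|\dot B|}{B^2}\,dt=O(s^{-1/2}).
\end{equation}
This proves the bound on $z$. The distance between $\bm n$ and a motion frozen at $J$ grows at a rate at most $|z-J|$, which completes (i).

On every circle $\mathcal C(J)$ with $|J|\le1$, $Z$ takes values above $c$ and below $-c$. By (i), $B$ changes sign in every time interval of length $\pi$. Part (ii) follows from this and the monotone passages.

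\emph{Part (iii).} Let $U(t)$ be the rotation generated by the field $(-2,0,B(t))$, with $U(0)=1$. Its rows $\bm\xi,\bm\eta,\bm u$ satisfy
\begin{equation}\label{rows}
\dot{\bm\xi}=-B\bm\eta,\qquad\dot{\bm\eta}=B\bm\xi+2\bm u,\qquad\dot{\bm u}=-2\bm\eta .
\end{equation}
Define $\bm u_*=(\bm u-2\bm\xi/B)|_{t=t_1/2}$ and $\bm u_*'=U(t_1)\bm u_*$. Then $\bm u_*\cdot\bm r=\bm u_*'\cdot\bm r'$. As in Eq.~\eqref{adiab},
\begin{equation}\label{uid}
\bm u(t)-\bm u_*=\frac{2\bm\xi}B+\int_{t_1/2}^t\frac{2\bm\xi\dot B}{B^2}\,dt' .
\end{equation}
Using this identity for $d(t)\ge s^{-1/2}$, and $|\dot{\bm u}|=2$ otherwise, gives
\begin{equation}\label{g}
|\bm u(t)-\bm u_*|\le Cg(t),\qquad g(t)=\frac1{\sqrt s+s\,d(t)},\qquad\int_0^{t_1}g\,dt=O(\ell).
\end{equation}

Fix $\alpha>0$ and consider the range $d(t)\ge\alpha$. Substitute $\bm\xi=(\dot{\bm\eta}-2\bm u)/B$ and integrate by parts. The integral in Eq.~\eqref{uid} is then $O_\alpha(s^{-2})$, and so is any integral of $\bm\xi/B$. Hence, for every subinterval $I$ of this range,
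\begin{equation}\label{osc}
\int_I(\bm u-\bm u_*)\,dt=O_\alpha(s^{-2}).
\end{equation}

By Eq.~\eqref{focal}, $\dot B(0)=\sigma sv+O(1)$. For $t\le t_0=s^{-2/5}$, Eq.~\eqref{rows} gives
\begin{equation}
\bm\xi+i\bm\eta=\exp(i\sigma svt^2/2)(\bm e_x+i\bm e_y)+O(t+st^3).
\end{equation}
The Fresnel integral is $2\int_0^\infty\exp(i\sigma svt^2/2)\,dt=\kappa\exp(i\sigma\pi/4)$. Its tail beyond $t_0$, the integrated error and $g(t_0)$ are all $O(s^{-3/5})$. Integrating $\dot{\bm u}=-2\bm\eta$ up to $t_0$ therefore gives $\bm u_*=\bm e_z-\kappa\bm k_\sigma+O(s^{-3/5})$. The same computation applies to the rows of $U(t)U(t_1)^{-1}$, backward from $t_1$, where $\dot B=-\sigma sv+O(1)$. It gives the second formula in Eq.~\eqref{ustar}.

Finally, $z(t)=\bm u(t)\cdot\bm r(0)=J+O(g(t))$. By Eqs.~\eqref{focal} and \eqref{g}, $\bm n(t)$ is within $O(\ell)$ of the motion frozen at $J$ that starts from $\bm n_\sigma$. The zero $\tau_\sigma$ of $Z_\sigma$ is simple, so $t_1=\tau_\sigma(J)+O(\ell)$. Integrating $\dot\Phi=B+2zx/\rho^2$ gives Eq.~\eqref{phase}. \qed

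\section{Linearization along one arc}

This appendix proves Lemma~\ref{lem:lin}. Let $V(t)$ be the rotation of the environment, with $V(0)=1$, and let $p(t)=\delta B(t)/s$ be the variation at fixed time. On the section, Eq.~\eqref{energy} gives $\delta\bm n(0)=O(|\bm\delta|/s)$, and $p(0)=0$. Variation of constants yields
\begin{align}
\delta\bm r(t)&=U(t)\Big[\bm\delta+s\int_0^tp(\tau)\,\bm u(\tau)\times\bm r(0)\,d\tau\Big],\label{dr}\\
p(t)&=\int_0^tL(t,t')\,\delta z(t')\,dt'+O(t|\bm\delta|/s),
\end{align}
where $L(t,t')=\bm e_z\cdot V(t)V(t')^{-1}[\bm e_z\times\bm n(t')]$. The kernel $L$ has bounded first derivatives and vanishes at $t=t'$. Define
\begin{equation}
K(t',\tau)=\bm u(t')\cdot[\bm u(\tau)\times\bm r(0)],\qquad f(t)=\int_0^tL(t,t')\,dt'=O(t^2).
\end{equation}
Eliminating $\delta z$ and using Eq.~\eqref{g} gives
\begin{equation}\label{volterra}
p=(\bm u_*\cdot\bm\delta)f+\mathcal Mp+O(t\ell|\bm\delta|),\qquad
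(\mathcal Mp)(t)=s\iint_{0<\tau<t'<t}L(t,t')K(t',\tau)\,p(\tau)\,d\tau\,dt' .
\end{equation}

\emph{A uniform bound.} One has $|K|\le C[g(t')+g(\tau)]$, $|L|\le C(t-t')$ and $sg(\tau)\le1/\tau+1/(t_1-\tau)$. For $\tau\le t'\le t\le t_1$, it follows that
\begin{equation}\label{kernel}
s\,|L(t,t')K(t',\tau)|\le Ct/\tau .
\end{equation}
In terms of $p(t)/t$, the operator $\mathcal M$ is thus a Volterra operator with a kernel bounded independently of $s$. By Gronwall's inequality, $(1-\mathcal M)^{-1}$ is uniformly bounded in the norm $\sup_t|p(t)|/t$.

\emph{Cancellation.} It is next shown that $\mathcal Mf=o(1)$ in this norm. Fix $\alpha>0$. By Eq.~\eqref{kernel}, the region where $d(\tau)<\alpha$ or $d(t')<\alpha$ contributes $O(\alpha t)$. The remaining region is empty unless $t\ge\alpha$, and on it
\begin{equation}
K(t',\tau)=k(t')-k(\tau)+O_\alpha(s^{-2}),\qquad k(t)=[\bm u(t)-\bm u_*]\cdot[\bm u_*\times\bm r(0)].
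\end{equation}
By Eq.~\eqref{osc}, $k$ has a primitive of size $O_\alpha(s^{-2})$ there. Integrating the first term by parts in $t'$, and the second in $\tau$, shows that this region contributes $O_\alpha(t/s)$. Letting $s\to\infty$ and then $\alpha\to0$ proves the claim. Equation~\eqref{volterra} now gives
\begin{equation}\label{p}
p(t)=[f(t)+o(1)]\,\bm u_*\cdot\bm\delta+O(\ell|\bm\delta|),\qquad|p(t)|\le C\|\bm\delta\| .
\end{equation}

Both $V$ and $\bm n$ are within $O(\ell)$ of their versions frozen at $J$, so $f=\partial_JZ_\sigma(t;J)+O(\ell)$. Since $Z_\sigma$ vanishes at $\tau_\sigma$,
\begin{equation}\label{intf}
\int_0^{t_1}f\,dt=\Theta_\sigma'(J)+O(\ell).
\end{equation}

\emph{The endpoint.} The crossing time varies by $-sp(t_1)/\dot B(t_1)=O(\|\bm\delta\|)$, and $|\dot{\bm r}|\le2$ on the section. Equations~\eqref{dr}, \eqref{g} and \eqref{p} therefore give
\begin{equation}
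\bm\delta'=U(t_1)\bm\delta+s\Big(\int_0^{t_1}p\,dt\Big)\bm u_*'\times\bm r'+O(\|\bm\delta\|\ln s).
\end{equation}
Taking the length, and the scalar product with $\bm u_*'=U(t_1)\bm u_*$, proves Eq.~\eqref{lin1}. Away from the poles, the $\Phi$ component of $\bm u_*'\times\bm r'$ is $1+O(\kappa)$. Equations~\eqref{p} and \eqref{intf} then give Eq.~\eqref{lin2}. \qed

\begin{thebibliography}{99}
\bibitem{Auerbach} D. Auerbach, P. Cvitanovi\'c, J.-P. Eckmann, G. Gunaratne and I. Procaccia, Phys. Rev. Lett. \textbf{58}, 2387 (1987).
\bibitem{Heller} E. J. Heller, Phys. Rev. Lett. \textbf{53}, 1515 (1984).
\bibitem{Kaplan} L. Kaplan, Nonlinearity \textbf{12}, R1 (1999).
\bibitem{Pizzi} A. Pizzi, L.-H. Kwan, B. Evrard, C. B. Dag and J. Knolle, \emph{Genuine quantum scars in many-body spin systems}, arXiv:2408.10301.
\bibitem{Source} D. Mart\'inez-Gil, \emph{Unstable periodic-orbit localization in a nonlinear system--environment model}, arXiv:2611.19991.
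\bibitem{Model} D. Mart\'inez-Gil, P. Bargue\~no and S. Miret-Art\'es, \emph{Dissipative evolution of a two-level system through a geometry-based classical mapping}, arXiv:2501.03760.
\bibitem{LZS} S. N. Shevchenko, S. Ashhab and F. Nori, Phys. Rep. \textbf{492}, 1 (2010).
\bibitem{NV} A. I. Neishtadt and A. A. Vasiliev, \emph{Destruction of adiabatic invariance at resonances in slow-fast Hamiltonian systems}, arXiv:nlin/0511050.
\bibitem{Dolgopyat} D. Dolgopyat, \emph{Repulsion from resonances}, M\'em. Soc. Math. Fr. \textbf{128} (2012).
\bibitem{GNO} Y. Gao, A. Neishtadt and A. Okunev, Regul. Chaotic Dyn. \textbf{28}, 585 (2023).
\bibitem{BDZ} A. Blumenthal, J. De Simoi and K. Zhang, \emph{Diffusion limit for a slow-fast standard map}, arXiv:1806.06398.
\bibitem{AA} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).
\bibitem{BT} S. Bolotin and D. Treschev, \emph{Anti-integrable limit}, arXiv:1601.06093.
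\bibitem{Knill} O. Knill, Trans. Amer. Math. Soc. \textbf{348}, 2999 (1996).
\bibitem{FP} M. Feingold and A. Peres, Physica D \textbf{9}, 433 (1983).
\bibitem{Ruelle} D. Ruelle, Bol. Soc. Brasil. Mat. \textbf{9}, 83 (1978).
\bibitem{Abramov} L. M. Abramov, Dokl. Akad. Nauk SSSR \textbf{128}, 873 (1959).
\bibitem{Bowen} R. Bowen, Trans. Amer. Math. Soc. \textbf{153}, 401 (1971).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998).
\bibitem{MHO} K. R. Meyer, G. R. Hall and D. Offin, \emph{Introduction to Hamiltonian Dynamical Systems and the $N$-Body Problem}, 2nd ed. (Springer, 2009).
\bibitem{Hensley} D. Hensley, Proc. Amer. Math. Soc. \textbf{73}, 95 (1979).
\end{thebibliography}

\end{document}
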